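\documentclass[12pt, a4paper, oneside]{article}
\usepackage{amsmath, amsthm, amssymb, geometry, cite, hyperref}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ob}{\overline\Omega_0}
\newcommand{\Xv}{\hat X_+^v}
\newcommand{\nul}{\hat{\mathbf 0}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{A Short Proof of the Threshold Dynamics for Nonlocal Diffusion Systems on Time-Varying Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the threshold theorem of Lin, Ye and Zhao for cooperative nonlocal diffusion systems on asymptotically fixed, time-periodic and unbounded domains. All three cases are deduced from one convergence theorem for asymptotically periodic systems, whose proof uses neither eigenfunctions nor compactness of orbits. The two bounded cases are instances of this theorem. The unbounded case is reduced to it by an elementary inequality for the function $\max\{1-|x|^2,0\}$. The argument also needs fewer hypotheses: the domain need not be convex, a finite first moment replaces compact support of the kernel, and the critical case requires no additional assumption.
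\end{abstract}

\section{Introduction}

A habitat that grows or shrinks acts on its population in two ways. It dilutes or concentrates the individuals, and it changes their chance of being lost across the boundary. For random diffusion, domain growth has long been studied in connection with pattern formation, see, e.g., Crampin et al.\ \cite{CGM}. Lam, Zhao and Zhu \cite{LZZ} obtained extinction and persistence thresholds for reaction-diffusion systems on time-varying domains. Their work was recently extended to impulsive equations by Zhao \cite{Zhao26} and to anisotropic parabolic systems by Ye and Zhao \cite{YZ}.

Lin, Ye and Zhao \cite{LYZ} introduced the corresponding model with nonlocal diffusion. There, $m$ species disperse with a kernel $J$ in a habitat $\Omega_t=\rho(t)\Omega_0\subset\R^n$ with a lethal exterior. In the coordinates of $\Omega_0$, the densities satisfy
\begin{equation}\label{model}
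\frac{\partial u}{\partial t}=D\int_{\Omega_0}J_{1/\rho(t)}(x-y)u(t,y)\dd y-Du-a(t)u+f(u),\quad t>0,\ x\in\Ob,
\end{equation}
where $D=\mathrm{diag}\{d_1,\dots,d_m\}$ with $d_i>0$, and
\[
J_\varepsilon(x):=\varepsilon^{-n}J(x/\varepsilon),\qquad a(t):=n\dot\rho(t)/\rho(t).
\]
They distinguished three types of behavior of $\rho$ as $t\to\infty$.
\begin{itemize}
\item[\textbf{(B1)}] \textit{Asymptotically fixed case:} $\rho(t)\to\rho_\infty>0$ and $\dot\rho(t)\to0$.
\item[\textbf{(B2)}] \textit{Asymptotically time-periodic case:} $\rho(t)-\rho_T(t)\to0$ and $\dot\rho(t)-\dot\rho_T(t)\to0$ for a positive $T$-periodic $C^1$ function $\rho_T$.
\item[\textbf{(B3)}] \textit{Asymptotically unbounded case:} $\rho(t)\to\infty$ and $\dot\rho(t)/\rho(t)\to k\ge0$.
\end{itemize}
Their main result says that in each case the linear growth rate of a limiting system decides between extinction and convergence to a unique positive state. Our purpose is to give a simpler proof. Theorems \ref{th-fixed}, \ref{th-periodic} and \ref{th-unbounded} below contain \cite[Theorems 4.2, 4.3, 4.5, 4.6, 5.9 and 5.10]{LYZ}, including the critical cases and measurable initial data.

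The first obstacle is that the solution maps are not compact. Threshold results for periodic nonlocal problems have therefore relied on principal spectral theory, see Rawal and Shen \cite{RS} and Bao and Shen \cite{BS}. In \cite{LYZ}, a subsolution is built either from a principal eigenfunction or from local Perron vectors. The solutions of \eqref{model} are then enclosed by two families of perturbed systems, whose eigenvalues and positive states are shown to converge. Wang and Zhang \cite{WZ} treated periodic systems, under a weaker irreducibility condition, through approximating systems that have principal eigenvalues. For recent work on autonomous systems, see \cite{WZ26,ZZ}.

In Section 2, we replace this spectral theory by one observation: if the linearized period map has spectral radius greater than one, then one of its powers doubles a positive constant function (Lemma \ref{le-double}). Such an inequality survives small perturbations, so it gives persistence directly for asymptotically periodic systems. Convergence then follows by comparing a solution with multiples of the periodic state. This last step is a form of the part metric argument of Thompson \cite{Th} and Krause and Nussbaum \cite{KN}, used for nonlocal equations in, e.g., \cite{RS,KS}. From \cite{LYZ} we retain the space of bounded measurable functions, the pointwise monodromy matrices, and the use of monotone iteration with Dini's theorem.

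The second obstacle is that the kernel concentrates when $\rho(t)\to\infty$. Following \cite{LZZ}, the proof in \cite{LYZ} joins a small stationary subsolution to a second one built from a connecting orbit. For scalar impulsive equations with the Laplacian, Zhao \cite{Zhao26} showed that a cut-off function times a kinetic solution can be used instead, and he analyzed the kinetic equation by chain transitive sets. We use subsolutions of this product form in Section 4. They require a nonlocal inequality of the kind introduced in \cite[Lemma 5.3]{LYZ}, which we obtain for an explicit function from two pointwise estimates. The kinetic equations are already covered by Section 2.

In what follows, $\Omega_0$ is a bounded connected open set and $\rho$ is a positive $C^1$ function on $\R_+$. For $z\in\R^m$, we write $z\ge0$ if all components are nonnegative, $z>0$ if in addition $z\ne0$, and $z\gg0$ if all are positive. A matrix is cooperative if its off-diagonal entries are nonnegative. We fix $v\gg0$, put $\M:=\{z\in\R^m:0\le z\le v\}$, and make two standing assumptions.
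\begin{itemize}
\item[\textbf{(J)}] $J\in C(\R^n,\R_+)$, $J(0)>0$ and $\int_{\R^n}J(x)\dd x=1$.
\item[\textbf{(F)}] $f\in C^1(\M,\R^m)$ has a cooperative and irreducible Jacobian $\mathcal Df$ on $\M$; $f(0)=0$ and $f(v)\le a(t)v$ for $t\ge0$; and $f(\theta z)>\theta f(z)$ for $0\ll z\le v$ and $0<\theta<1$.
\end{itemize}
These follow from the assumptions of the same names in \cite{LYZ}.

Section 2 proves the general convergence theorem from first principles. Sections 3 and 4 apply it to asymptotically bounded and unbounded domains, respectively.

\section{A general nonautonomous nonlocal diffusion system}

Consider the system
\begin{equation}\label{general}
\frac{\partial u}{\partial t}=\K(t)u+g(t,x,u),\quad x\in\Ob,
\end{equation}
where $[\K(t)\varphi]_i(x):=\int_{\Omega_0}K_i(t,x,y)\varphi_i(y)\dd y$. We assume the following for all $t\ge0$ and $x\in\Ob$.
\begin{itemize}
\item[\textbf{(K)}] Each $K_i$ is continuous and nonnegative on $\R_+\times\Ob\times\Ob$, and $K_i(t,x,x)>0$.
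\item[\textbf{(G1)}] $g$ and its Jacobian $\mathcal Dg$ in $u$ are continuous on $\R_+\times\Ob\times\M$, $g(t,x,0)=0$, and $\K(t)v+g(t,\cdot,v)\le0$.
\item[\textbf{(G2)}] $\mathcal Dg(t,x,z)$ is cooperative and irreducible for $z\in\M$.
\item[\textbf{(G3)}] $g(t,x,\theta z)>\theta g(t,x,z)$ for $0\ll z\le v$ and $0<\theta<1$.
\end{itemize}
By continuity, $g(t,x,\theta z)\ge\theta g(t,x,z)$ for all $z\in\M$ and $\theta\in[0,1]$. By (K), on each bounded time interval there is $\kappa>0$ such that
\begin{equation}\label{kappa}
K_i(t,x,y)\ge\kappa\quad\text{whenever }|x-y|\le\kappa,\ 1\le i\le m.
\end{equation}

Let $\hat X$ be the Banach space of bounded measurable functions $\Ob\to\R^m$ with the norm
\[
\|\varphi\|:=\sup_{x\in\Ob}\max_i|\varphi_i(x)|/v_i,
\]
and let $X$ be the subspace of continuous functions. Functions that agree almost everywhere are not identified, and $\nul$ denotes the set of those that vanish a.e.\ in $\Omega_0$. Vectors are regarded as constant functions. We set $\Xv:=\{\varphi\in\hat X:0\le\varphi\le v\}$, and write $\varphi\gg0$ in $\hat X$ if $\varphi\ge\delta v$ for some $\delta>0$. With this choice of norm, a positive linear operator or a nonnegative matrix $L$ satisfies $\|L\|=\|Lv\|$.

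\subsection{Comparison principle and well-posedness}

A solution of \eqref{general} is a $C^1$ curve in $\hat X$, with values in $\Xv$, that satisfies the equation. Subsolutions and supersolutions satisfy it with $\le$ and $\ge$. The facts in this subsection are standard (cf.\ \cite[Section 3.1]{LYZ}), and we prove them for completeness.

\begin{lemma}[Maximum principle]\label{le-max}
Let $B(t,x)$ be a bounded, cooperative and irreducible matrix function on $[s,\tau]\times\Ob$. Let $w\in C^1([s,\tau],\hat X)$ satisfy $w(s)\ge0$ and
\[
h:=\partial_tw-\K(t)w-Bw\ge0.
\]
Then $w\ge0$, and for $s<t\le\tau$ we have:
\begin{enumerate}
\item[(1)] $w(t,x)\gg0$ at each point $x$ where $w(s,x)\ne0$ or $h(t,x)\ne0$;
\item[(2)] $w(t)\gg0$ in $\hat X$ if $w(s)\notin\nul$.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying $w$ by $e^{ct}$, we may assume $B\ge0$. The negative part of $w$ then satisfies $\|w^-(t)\|\le C\int_s^t\|w^-(\sigma)\|\dd\sigma$. Gronwall's inequality gives $w\ge0$, and hence $\partial_tw\ge0$.

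Suppose that $w_i(t,x)=0$ with $t>s$. Then $w_i(\cdot,x)=0$ on $[s,t]$, so at $(t,x)$,
\[
0=\partial_tw_i=[\K(t)w]_i+\sum_jB_{ij}w_j+h_i.
\]
Every term on the right must vanish. In particular, $w_j(t,x)=0$ whenever $B_{ij}(t,x)>0$, and by irreducibility the argument reaches every index. Thus $w(s,x)=w(t,x)=h(t,x)=0$, which proves (1). By \eqref{kappa}, we also find that $w(t)=0$ a.e.\ within distance $\kappa$ of $x$.

Let $Z$ be the relatively open set of points of $\Ob$ near which $w(t)$ vanishes a.e. Each point of $\overline Z$ is within distance $\kappa/2$ of a zero of $w(t)$, so $Z$ is also closed. If $w(s)\notin\nul$, then $Z\ne\Ob$, and connectedness gives $Z=\emptyset$. Hence no component of $w$ vanishes anywhere in $(s,\tau]\times\Ob$. Now $w(t)\ge\int_s^t\K(\sigma)w(\sigma)\dd\sigma$, and the right-hand side is continuous on $\Ob$ with positive components. This proves (2).
\end{proof}

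\begin{proposition}\label{pr-basic}
For $s\ge0$ and $\varphi\in\Xv$, system \eqref{general} has a unique solution $S(t,s)\varphi$, $t\ge s$, equal to $\varphi$ at time $s$. The maps $S(t,s)$ preserve continuity in $x$ and are Lipschitz, uniformly on bounded time intervals. Moreover, for $t>s$ and $0<\theta<1$:
\begin{enumerate}
\item[(1)] A subsolution that lies below a supersolution at time $s$ does so at time $t$. In particular, $S(t,s)$ is order preserving.
\item[(2)] $S(t,s)(\theta\varphi)\ge\theta S(t,s)\varphi$, with $\gg$ at each point $x$ where $\varphi(x)\ne0$.
\item[(3)] If $\varphi\notin\nul$, then $S(t,s)(\theta\varphi)\gg\theta S(t,s)\varphi\gg0$ in $\hat X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\tau>s$, choose $c>0$ with $\mathcal Dg+cI\ge0$ for $t\le\tau$. By (G1), we have $0\le\K(t)u+g(t,\cdot,u)+cu\le cv$ for $u\in\Xv$. Hence the map
\[
u\mapsto e^{-c(t-s)}\varphi+\int_s^te^{-c(t-\sigma)}\big[\K(\sigma)u+g(\sigma,\cdot,u)+cu\big]\dd\sigma
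\]
sends $C([s,\tau],\Xv)$ into itself. One of its powers is a contraction, and it preserves continuity in $x$ when $\varphi\in X$. This gives the solution, and Gronwall's inequality gives the Lipschitz bound.

The difference $w=\overline u-\underline u$ of a supersolution and a subsolution satisfies the inequality of Lemma \ref{le-max}, with the cooperative and irreducible matrix $B=\int_0^1\mathcal Dg(t,x,\underline u+\sigma w)\dd\sigma$. This proves (1). Taking $\underline u=0$, we see that $u(t):=S(t,s)\varphi$ satisfies $u(t,x)\gg0$ where $\varphi(x)\ne0$, and $u(t)\gg0$ in $\hat X$ if $\varphi\notin\nul$.

Next take $\overline u=S(\cdot,s)(\theta\varphi)$ and $\underline u=\theta u$. Then $h=g(t,x,\theta u)-\theta g(t,x,u)\ge0$, and $h\ne0$ wherever $u\gg0$. So Lemma \ref{le-max}(1) yields (2). If $\varphi\notin\nul$, then (2) shows that $w((s+t)/2)\notin\nul$, and Lemma \ref{le-max}(2), applied from that time, yields (3).
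\end{proof}

\subsection{The time-periodic case}

For the rest of this section, $K_i$ and $g$ are $T$-periodic in $t$. Put $M(t,x):=\mathcal Dg(t,x,0)$, and let $\Phi(t,s)$ be the evolution family of $\partial_tu=\K(t)u+Mu$. It is positive by Lemma \ref{le-max}. Define
\[
P:=S(T,0),\qquad L:=\Phi(T,0),\qquad \omega(\Phi):=\frac{\ln r(L)}{T}.
\]
The spectral radius $r(L)=\lim_{j\to\infty}\|L^jv\|^{1/j}$ is the same on $X$ and on $\hat X$, and $\omega(\Phi)$ is the exponential growth bound of $\Phi$.

Dividing by $\theta$ and letting $\theta\to0$ in (G3) gives $g(t,x,z)\le M(t,x)z$ on $\M$. The difference of the two sides is $o(\|z\|)$, uniformly in $(t,x)$. By Lemma \ref{le-max} and Gronwall's inequality, for $\varphi\in\Xv$ and each fixed $N$,
\begin{equation}\label{linearize}
P\varphi\le L\varphi,\qquad \|P^N(\delta v)-\delta L^Nv\|=o(\delta)\quad\text{as }\delta\to0^+.
\end{equation}
The next lemma turns growth of the norm into growth at every point.

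\begin{lemma}\label{le-double}
If $\omega(\Phi)>0$, then $L^Nv\ge2v$ for some $N\ge1$.
\end{lemma}

\begin{proof}
Write $\|\varphi\|_1:=\sum_i\int_{\Omega_0}|\varphi_i|\dd x$, and choose $c>0$ with $M+cI\ge0$. For $\varphi\ge0$, the function $e^{ct}\Phi(t,0)\varphi$ is nondecreasing in $t$, so its derivative is at least $\K(t)\varphi$. Cover $\Omega_0$ by finitely many nonempty open subsets $E$ of diameter at most $\kappa$. By \eqref{kappa}, for each $E$ and each coordinate vector $e_i$,
\[
L\varphi\ge\kappa Te^{-cT}\Big(\int_E\varphi_i\dd x\Big)\mathbf 1_Ee_i.
\]
Each of the finitely many functions $L(\mathbf 1_Ee_i)$ is $\gg0$ by Lemma \ref{le-max}(2). We thus obtain a bound of Doeblin type: for some $c_0>0$,
\begin{equation}\label{doeblin}
L^2\varphi\ge c_0\|\varphi\|_1\,v\quad\text{for all }\varphi\ge0.
\end{equation}

Suppose that $L^Nv\ge2v$ holds for no $N$. By \eqref{doeblin}, $\|L^jv\|_1<2/c_0$ for all $j\ge0$. Since $\Phi(t,0)v\le e^{cT}L^{j+1}v$ on $[jT,(j+1)T]$, the nonlocal term $\K(t)\Phi(t,0)v$ is bounded in $\hat X$ for $t\ge0$. We treat it as a forcing term. Let $Q(x)\ge0$ be the monodromy matrix of $z'=M(t,x)z$, which is continuous in $x$. Variation of constants gives
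\begin{equation}\label{duhamel}
(L^jv)(x)=Q(x)^jv+\sum_{l=0}^{j-1}Q(x)^{j-1-l}b_l(x),\qquad 0\le b_l(x)\le Cv,
\end{equation}
with $C$ independent of $l$ and $x$. In particular, $r(Q(x))^j\le\|Q(x)^jv\|\le\|(L^jv)(x)\|$, so $\int_{\Omega_0}r(Q(x))^j\dd x$ is bounded in $j$. As $r(Q(\cdot))$ is continuous, this forces $r(Q(x))\le1$ on $\Ob$. For any $\mu>1$, Cauchy's formula
\[
Q(x)^j=\frac1{2\pi\mathrm i}\oint_{|\zeta|=\mu}\zeta^j(\zeta I-Q(x))^{-1}\dd\zeta
\]
now gives $\|Q(x)^j\|=O(\mu^j)$, uniformly on the compact set $\Ob$. By \eqref{duhamel}, $\|L^jv\|=O(\mu^j)$. Hence $r(L)\le1$, contrary to $\omega(\Phi)>0$.
\end{proof}

\begin{lemma}\label{le-periodic}
The pointwise limit $p(t):=\lim_{j\to\infty}S(t+jT,0)v$ exists and is a $T$-periodic solution of \eqref{general}. If $\omega(\Phi)>0$, then $p(t)\gg0$ in $\hat X$ for all $t$. If $\omega(\Phi)\le0$, then $p\equiv0$.
\end{lemma}

\begin{proof}
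Since $Pv\le v$, the functions $S(t+jT,0)v=S(t,0)P^jv$ decrease with $j$. They are uniformly Lipschitz in $t$. Their limit is $T$-periodic, and dominated convergence in the time-integrated equation shows that it is a solution.

If $\omega(\Phi)>0$, then Lemma \ref{le-double} and \eqref{linearize} give $P^N(\delta v)\ge\delta v$ for a small $\delta>0$. Hence $P^{jN}v\ge\delta v$ for all $j$, so $p(0)\ge\delta v$, and Proposition \ref{pr-basic}(3) gives $p(t)\gg0$.

It remains to show that $p\not\equiv0$ implies $r(L)>1$. If $p(0)\notin\nul$, put $q:=p(0)$. Otherwise $p(t)\in\nul$ for all $t$, by periodicity and Proposition \ref{pr-basic}(3). In that case choose $x_0$ with $p(0,x_0)\ne0$ and put $q:=\mathbf 1_{\{x_0\}}p(0)$. The function $\mathbf 1_{\{x_0\}}p$ is again a solution, because $\K(t)$ vanishes on $\nul$. In both cases $Pq=q\ne0$. By \eqref{linearize}, together with Proposition \ref{pr-basic}(3) in the first case and Proposition \ref{pr-basic}(2) in the second,
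\[
Lq\ge2P(q/2)\ge(1+\eta)q\quad\text{for some }\eta>0.
\]
Iterating gives $r(L)\ge1+\eta$.
\end{proof}

\subsection{Threshold dynamics in the asymptotically periodic case}

Let
\begin{equation}\label{perturbed}
\frac{\partial u}{\partial t}=\tilde\K(t)u+\tilde g(t,x,u),\quad x\in\Ob,
\end{equation}
be a second system satisfying (K) and (G1)--(G3), with solution maps $\tilde S(t,s)$. It need not be periodic, but we assume:
\begin{itemize}
\item[\textbf{(A)}] $\tilde K_i-K_i\to0$ and $\mathcal D\tilde g-\mathcal Dg\to0$ as $t\to\infty$, uniformly in the other variables.
\end{itemize}
The right-hand sides of \eqref{general} and \eqref{perturbed} vanish at $u=0$, are Lipschitz uniformly in $t$, and differ by $o(1)\|u\|$ as $t\to\infty$. By Gronwall's inequality, for each $N$ there are numbers $\varepsilon_j\to0$ such that
\begin{equation}\label{close}
\|\tilde S(jT+t,jT)\varphi-S(t,0)\varphi\|\le\varepsilon_j\|\varphi\|,\quad 0\le t\le NT,\ \varphi\in\Xv.
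\end{equation}

The limiting state $p$ need not solve \eqref{perturbed}. We call it \emph{globally asymptotically stable} in a set $Y\subset\Xv$ if every solution $u$ with $u(0)\in Y$ is Liapunov stable and satisfies $\|u(t)-p(t)\|\to0$. When $p$ is itself such a solution, this includes the usual meaning.

\begin{theorem}\label{th-general}
Let {\rm(A)} hold, and let $p$ be as in Lemma \ref{le-periodic}.
\begin{enumerate}
\item[(1)] If $\omega(\Phi)\le0$, the zero solution of \eqref{perturbed} is globally asymptotically stable in $\Xv$.
\item[(2)] If $\omega(\Phi)>0$, then $p$ is continuous and is the only $T$-periodic solution of \eqref{general} starting in $\Xv\setminus\nul$. It is globally asymptotically stable for \eqref{perturbed} in $\Xv\setminus\nul$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ solve \eqref{perturbed}, and put $u_j:=u(jT)$ and $q:=p(0)$. By \eqref{close}, the convergence $\|u(t)-p(t)\|\to0$ will follow from $\|u_j-q\|\to0$.

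\textbf{(1)} The continuous functions $P^Nv$ decrease to $0$, so $\|P^Nv\|\to0$ by Dini's theorem. By \eqref{close} and monotonicity, $\limsup_{j}\|u_{j+N}\|\le\|P^Nv\|$ for every $N$. Hence $u_j\to0$. All solutions lie below the one starting at $v$, so they converge uniformly in the initial value. With continuous dependence on bounded time intervals, this gives stability.

\textbf{(2)} Let $u(0)\notin\nul$, so that $u(t)\gg0$ for $t>0$.

\emph{Persistence.} Take $N$ from Lemma \ref{le-double}. By \eqref{linearize} and \eqref{close}, there are $j_0\ge1$ and $\delta_0\in(0,1)$ such that
\[
\tilde S((j+N)T,jT)(\delta v)\ge\delta v\quad\text{for all }j\ge j_0,\ 0<\delta\le\delta_0.
\]
Choose $\delta\in(0,\delta_0]$ with $u_j\ge\delta v$ for $j_0\le j<j_0+N$. By induction, $u_j\ge\delta v$ for all $j\ge j_0$.

\emph{Convergence.} For $0\le\theta\le1$, define
\[
I_\theta:=\{\varphi\in\Xv:\ \theta q\le\varphi,\ \theta\varphi\le q\}.
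\]
Let $\theta_j$ be the largest $\theta$ with $u_j\in I_\theta$, and put $\alpha:=\liminf_j\theta_j$. Persistence and $q\gg0$ give $\alpha>0$. Suppose that $\alpha<1$. The set $I_\alpha$ is the order interval with endpoints $\alpha q$ and $\bar q:=\min\{q/\alpha,v\}$, the minimum being taken componentwise. By Proposition \ref{pr-basic}(3),
\[
P(\alpha q)\gg\alpha q,\qquad \alpha P\bar q\ll P(\alpha\bar q)\le Pq=q.
\]
Hence $P(I_\alpha)\subset I_\beta$ for some $\beta\in(\alpha,1)$. Truncating $u_j$ at the endpoints of $I_\alpha$ shows that $\operatorname{dist}(u_j,I_\alpha)\to0$. Since $P$ is Lipschitz and $\|u_{j+1}-Pu_j\|\to0$, it follows that $\operatorname{dist}(u_{j+1},I_\beta)\to0$. As $q\gg0$, this gives $\liminf_j\theta_j\ge\beta$, a contradiction. Therefore $\alpha=1$, and $\|u_j-q\|\le1-\theta_j\to0$.

In particular, we may take \eqref{perturbed} to be \eqref{general} itself. This proves the uniqueness of $p$. It also shows that the limit defining $p$ is uniform, so $p$ is continuous.

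\emph{Stability.} We now know that $u(t)\ge\delta_1v$ for all $t\ge1$ and some $\delta_1>0$. Let $\hat u$ be another solution, let $s\ge1$, and put $\theta:=\max\{0,1-\|\hat u(s)-u(s)\|/\delta_1\}$. The inequalities $\theta u\le\hat u$ and $\theta\hat u\le u$ hold at time $s$, and they persist by Proposition \ref{pr-basic}(1)--(2). Thus
\begin{equation}\label{stable}
\|\hat u(t)-u(t)\|\le1-\theta\le\delta_1^{-1}\|\hat u(s)-u(s)\|,\quad t\ge s\ge1.
\end{equation}
Continuous dependence on $[0,1]$ finishes the proof.
\end{proof}

Since $\|u(t)-p(t)\|\to0$, estimate \eqref{stable} also shows that a solution which is close to $p$ at a sufficiently late time stays close to $p$.

\begin{remark}\label{re-autonomous}
If \eqref{general} is autonomous, then $S(t,0)v$ is nonincreasing in $t$, so $p$ is a steady state. In this case $L=e^{T(\K+M)}$. By the spectral mapping theorem for bounded operators, $\omega(\Phi)$ equals the spectral bound $s(\K+M)$ on $X$.
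\end{remark}

\begin{remark}
When \eqref{perturbed} coincides with \eqref{general}, Theorem \ref{th-general} gives \cite[Theorems 3.9 and 3.10]{LYZ}, with the term $-Du$ absorbed into $g$. For $\omega(\Phi)=0$, those results assume either that {\rm(G3)} holds with $\gg$, as does \cite{WZ}, or that a principal eigenvalue exists. Neither condition was used above.
\end{remark}

\section{Asymptotically bounded domain}

System \eqref{model} has the form \eqref{perturbed} with
\begin{equation}\label{coefficients}
\tilde K_i(t,x,y)=d_iJ_{1/\rho(t)}(x-y),\qquad \tilde g(t,x,u)=f(u)-Du-a(t)u.
\end{equation}
For any $\rho$, conditions (K) and (G1)--(G3) follow from (J), (F) and $\tilde\K(t)v\le Dv$.

Assume (B2), and define $K_i$ and $g$ by \eqref{coefficients} with $\rho_T$ and $a_T:=n\dot\rho_T/\rho_T$ in place of $\rho$ and $a$. This gives the limiting system
\begin{equation}\label{limit}
\frac{\partial u}{\partial t}=D\int_{\Omega_0}J_{1/\rho_T(t)}(x-y)u(t,y)\dd y-Du-a_T(t)u+f(u).
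\end{equation}
Condition (A) holds because $\min\rho_T>0$ and $J$ is uniformly continuous on bounded sets. Letting $j\to\infty$ in $f(v)\le a(t+jT)v$ gives $f(v)\le a_T(t)v$, so \eqref{limit} also satisfies (K) and (G1)--(G3). Thus Theorem \ref{th-general} applies to the pair \eqref{limit}, \eqref{model}.

\subsection{Asymptotically fixed domain}

Condition (B1) is (B2) with $\rho_T\equiv\rho_\infty$. Let $\lambda^*$ be the spectral bound on $X$ of the operator
\[
\varphi\mapsto D\int_{\Omega_0}J_{1/\rho_\infty}(\cdot-y)\varphi(y)\dd y-D\varphi+\mathcal Df(0)\varphi.
\]
By Remark \ref{re-autonomous}, $\lambda^*=\omega(\Phi)$, and Theorem \ref{th-general} reads as follows.

\begin{theorem}\label{th-fixed}
Let {\rm(B1)} hold.
\begin{enumerate}
\item[(1)] If $\lambda^*\le0$, the zero solution of \eqref{model} is globally asymptotically stable in $\Xv$.
\item[(2)] If $\lambda^*>0$, then \eqref{limit} has exactly one steady state $u^*$ in $\Xv\setminus\nul$. It is continuous, $u^*\gg0$, and it is globally asymptotically stable for \eqref{model} in $\Xv\setminus\nul$.
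\end{enumerate}
\end{theorem}

\subsection{Asymptotically time-periodic domain}

Let $\Phi$ be the evolution family of the linearization of \eqref{limit} at zero, and put $\lambda_T^*:=-\omega(\Phi)$. This is the threshold of \cite[Section 4.2]{LYZ}, where it is also described as a principal eigenvalue. Theorem \ref{th-general} now takes the following form.

\begin{theorem}\label{th-periodic}
Let {\rm(B2)} hold.
\begin{enumerate}
\item[(1)] If $\lambda_T^*\ge0$, the zero solution of \eqref{model} is globally asymptotically stable in $\Xv$.
\item[(2)] If $\lambda_T^*<0$, then \eqref{limit} has exactly one $T$-periodic solution $u_T^*$ starting in $\Xv\setminus\nul$. It is continuous, $u_T^*\gg0$, and it is globally asymptotically stable for \eqref{model} in $\Xv\setminus\nul$.
\end{enumerate}
\end{theorem}

\section{Asymptotically unbounded domain}

In this section we work under (B3) and the following condition.
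\begin{itemize}
\item[\textbf{(J1)}] $\int_{\R^n}J(z)|z|\dd z<\infty$ and $\int_{\R^n}J(z)z\dd z=0$.
\end{itemize}
In \cite{LYZ}, it is assumed in addition that $J$ has compact support and that $\Omega_0$ is convex. The threshold is the spectral bound $s(A)$ of the matrix $A:=\mathcal Df(0)-nkI$. We first apply Theorem \ref{th-general} to the kinetic equations.

\begin{lemma}\label{le-kinetic}
Let $b\in C([t_0,\infty))$ satisfy $f(v)\le b(t)v$ and $b(t)\to nk$. Then the solution of
\begin{equation}\label{kinetic}
w'=f(w)-b(t)w,\qquad w(t_0)\in\M\setminus\{0\},
\end{equation}
stays in $\M$. If $s(A)\le0$, it tends to $0$. If $s(A)>0$, the equation $f(w_e)=nkw_e$ has exactly one solution in $\M\setminus\{0\}$, and $w(t)\to w_e\gg0$.
\end{lemma}

\begin{proof}
Shift time so that $t_0=0$, and take
\[
K_i=\tilde K_i=1/|\Omega_0|,\qquad \tilde g=f(u)-(b(t)+1)u,\qquad g=f(u)-(nk+1)u.
\]
The hypotheses of Theorem \ref{th-general} hold for any $T>0$. Solutions of \eqref{perturbed} with constant initial data are independent of $x$ and solve the equation in \eqref{kinetic}. Likewise $L^jv=e^{jTA}v$, so $\omega(\Phi)=s(A)$. Finally, $p$ is independent of $x$ by its definition, and of $t$ by Remark \ref{re-autonomous}. The theorem gives the conclusion with $w_e=p$.
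\end{proof}

Next we show that convolution with $J_\varepsilon$ removes only a small fraction of the function
\[
\phi(x):=\max\{1-|x|^2,0\}.
\]
The reason is that the loss is $o(\varepsilon)$, while what remains is at least of order $\varepsilon$, even at the boundary of the unit ball.

\begin{lemma}\label{le-cap}
There is a continuous function $\gamma:[0,1]\to\R_+$ with $\gamma(0)=0$ such that
\[
J_\varepsilon*\phi-\phi\ge-\gamma(\varepsilon)\phi\quad\text{in }\R^n,\qquad 0<\varepsilon\le1.
\]
\end{lemma}

\begin{proof}
We have $(J_\varepsilon*\phi)(x)=\int_{\R^n}J(z)\phi(x-\varepsilon z)\dd z\ge0$, so it suffices to consider $|x|\le1$. Since $\phi\ge1-|\cdot|^2$ and $\phi$ is $2$-Lipschitz,
\[
\phi(x-\varepsilon z)\ge\phi(x)+2\varepsilon\,x\cdot z-\varepsilon\min\{\varepsilon|z|^2,4|z|\}.
\]
Integrating against $J$ and using (J1), we obtain
\begin{equation}\label{loss}
(J_\varepsilon*\phi)(x)\ge\phi(x)-\varepsilon\eta(\varepsilon),\qquad
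\eta(\varepsilon):=\int_{\R^n}J(z)\min\{\varepsilon|z|^2,4|z|\}\dd z.
\end{equation}
Here $\eta(0)=0$, and $\eta$ is continuous on $[0,1]$ by dominated convergence.

Choose $\ell\in(0,1)$ with $J(z)\ge\ell$ for $|z|\le2\ell$. If $|z-\ell x|\le\ell/2$, then $J(z)\ge\ell$ and
\[
|x-\varepsilon z|\le(1-\varepsilon\ell)|x|+\varepsilon\ell/2\le1-\varepsilon\ell/2,
\]
so that $\phi(x-\varepsilon z)\ge\varepsilon\ell/2$. Integrating over these $z$ gives
\begin{equation}\label{gain}
(J_\varepsilon*\phi)(x)\ge c\,\varepsilon,
\end{equation}
with $c>0$ independent of $x$ and $\varepsilon$. Put $\gamma:=\eta/c$. By \eqref{loss} and \eqref{gain}, $\phi(x)\le(1+\gamma(\varepsilon))(J_\varepsilon*\phi)(x)$. The claim follows because $(1+\gamma)^{-1}\ge1-\gamma$.
\end{proof}

We can now enclose the solutions of \eqref{model} between two kinetic solutions.

\begin{theorem}\label{th-unbounded}
Let {\rm(B3)} and {\rm(J1)} hold.
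\begin{enumerate}
\item[(1)] If $s(A)\le0$, the zero solution of \eqref{model} is globally asymptotically stable in $\Xv$.
\item[(2)] If $s(A)>0$, every solution of \eqref{model} with $u(0)\in\Xv\setminus\nul$ converges to $w_e$ as $t\to\infty$, uniformly on compact subsets of $\Omega_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{pr-basic} applies to \eqref{model} by \eqref{coefficients}. Let $\overline w$ solve \eqref{kinetic} with $b=a$ and $\overline w(0)=v$. It is a supersolution of \eqref{model}, because the kernel has mass at most one on $\Omega_0$. Hence every solution satisfies $0\le u(t,x)\le\overline w(t)$. If $s(A)\le0$, then $\overline w(t)\to0$ by Lemma \ref{le-kinetic}. Together with continuous dependence on bounded time intervals, this proves (1).

Now let $s(A)>0$ and $u(0)\notin\nul$. Fix a compact set $\Omega'\subset\Omega_0$ and $0<R<\operatorname{dist}(\Omega',\partial\Omega_0)$. Choose $t_0>0$ with $R\rho(t)\ge1$ for $t\ge t_0$, and put
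\[
\nu(t):=\gamma\Big(\frac1{R\rho(t)}\Big)\max_id_i,\qquad t\ge t_0.
\]
Then $\nu\ge0$ and $\nu(t)\to0$. By Proposition \ref{pr-basic}(3), $u(t_0)\ge\delta v$ for some $\delta\in(0,1)$. Let $\underline w$ solve \eqref{kinetic} with $b=a+\nu$ and $\underline w(t_0)=\delta v$.

For $x_0\in\Omega'$, the function $\psi(x):=\phi((x-x_0)/R)$ is supported in $\Omega_0$, with $0\le\psi\le1=\psi(x_0)$. Lemma \ref{le-cap} with $\varepsilon=1/(R\rho(t))$ gives $d_i(J_{1/\rho(t)}*\psi-\psi)\ge-\nu(t)\psi$ for each $i$. Since $\psi f(\underline w)\le f(\psi\underline w)$, it follows that
\begin{align*}
\partial_t(\psi\underline w)&=-\nu(t)\psi\underline w-a(t)\psi\underline w+\psi f(\underline w)\\
&\le(J_{1/\rho(t)}*\psi-\psi)D\underline w-a(t)\psi\underline w+f(\psi\underline w).
\end{align*}
Thus $\psi\underline w$ is a subsolution of \eqref{model} that lies below $u$ at time $t_0$. Comparing them and evaluating at $x_0$, we obtain
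\[
\underline w(t)\le u(t,x_0)\le\overline w(t),\qquad t\ge t_0,\ x_0\in\Omega'.
\]
Neither bound depends on $x_0$, and both tend to $w_e$ by Lemma \ref{le-kinetic}. This proves (2).
\end{proof}

\end{document}
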